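\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\var}{\mathrm{Var}}

\newtheorem{thm}{Theorem}
\newtheorem{condition}[thm]{Condition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{assumption*}{Assumption}

\title[Posterior contraction for high frequency diffusions]{A short proof of optimal posterior contraction for a multidimensional diffusion observed at high frequency}
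\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hoffmann and Ray showed that rescaled Gaussian priors recover the diffusivity of a multidimensional reflected diffusion from high-frequency data at the minimax rate in $L^2$-loss. We give a short proof of their theorem, under weaker hypotheses. It rests on the observation that the fourth root of the transition density is a Lipschitz function of the diffusivity, from $L^4$ to $L^4$, uniformly in the sampling interval. This follows from one integration by parts and the maximum principle. No small time expansion of the heat kernel, auxiliary estimator or chaining argument is needed.

\medskip
\noindent \textit{MSC2020 subject classifications}: 62G20, 62F15, 60J60.

\noindent \textit{Keywords}: Bayesian nonparametrics, reflected diffusions, high-frequency data, Gaussian processes, Hellinger distance.
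\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\O\subset\R^d$ be a bounded convex domain with smooth boundary, filled with a medium whose diffusivity at the point $x$ is $f(x)>0$. If no mass crosses the boundary, the concentration $u$ of a substance spreading through the medium solves
\begin{equation}\label{eq:heat}
\partial_t u=\cL_f u:=\nabla\cdot(f\nabla u)\quad\text{in }\O,\qquad\qquad \partial_n u=0\quad\text{on }\partial\O,
\end{equation}
where $n$ is the inward unit normal. One particle of the substance moves according to
\begin{equation}\label{eq:sde}
dX_t=\nabla f(X_t)\,dt+\sqrt{2f(X_t)}\,dB_t+n(X_t)\,dl_t.
\end{equation}
Here $B$ is a Brownian motion in $\R^d$, and the continuous nondecreasing process $l$ grows only when $X$ is on $\partial\O$. The particle starts from the uniform distribution, and we wish to infer $f$ from
$$X^N=(X_0,X_D,\dots,X_{ND}),$$
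where $D\to0$ and $ND\to\infty$.

Since the uniform distribution is invariant whatever $f$ may be, inference has to rely on the transition densities $p_{f,D}(x,y)$, for which there is no closed formula. Hoffmann and Ray \cite[Theorem 2]{HR} proved that the posterior based on a rescaled Gaussian prior nevertheless contracts about an $s$-smooth truth $f_0$ at the rate $N^{-s/(2s+d)}$, which they also showed to be minimax. Our aim is a much simpler proof of their contraction theorem. Like them, we use the testing method \cite{GV17}, for which one has to supply:
\begin{itemize}
\item[(i)] a lower bound on the evidence, that is, on the denominator in Bayes' formula;
\item[(ii)] tests of $f_0$ against distant alternatives with exponentially small errors.
\end{itemize}

The main difficulty is (i). It is overcome in \cite[Sections 5--7]{HR} by estimating the mean and variance of the log-likelihood ratio. To do so, the boundary is removed, the heat kernel on $\R^d$ is expanded to second order using Riemannian geometry, and the result is compared term by term with an Euler scheme. We do not approximate $p_{f,D}$ at all. We show instead that for $k\ge1$ and for $f,g$ bounded in $\cC^2$,
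\begin{equation}\label{eq:key_intro}
\big\|p_{f,D}^{1/k}-p_{g,D}^{1/k}\big\|_{L^k(\O\times\O)}\le C\,\|f-g\|_{L^k(\O)},\qquad 0<D\le1.
\end{equation}
To see why, run the particle with diffusivity $f$ until time $t$ and with $g$ afterwards. The derivative in $t$ of the resulting transition density involves a product of two logarithmic gradients, one for each part of the journey. Given the position at time $t$ they are independent, of sizes $t^{-1/2}$ and $(D-t)^{-1/2}$, and the integral $\int_0^D(t(D-t))^{-1/2}dt=\pi$ does not depend on $D$. We use \eqref{eq:key_intro} with $k=4$. It shows that, for $f$ near $f_0$, with high probability none of the $N$ observed transitions has a likelihood ratio above $2$, after which (i) follows from the inequalities of Markov and Chebyshev.

For (ii), Hoffmann and Ray use generic chaining to prove a concentration inequality for a wavelet least squares estimator. We retain their idea, which comes from Comte et al.\ \cite{CGR07}, of treating the squared increments as regression data on an event where empirical and $L^2$-norms are comparable. Our test, however, is just the maximum of finitely many linear statistics, and the comparison of norms is a second moment calculation.

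Among related works, contraction rates are known for discretely sampled scalar diffusions \cite{NS17,A19}, for continuously observed multidimensional ones \cite{NR20}, and for the model \eqref{eq:sde} with $D$ fixed \cite{N24,ABJN}. We know of no proof of the high-frequency theorem other than the one in \cite{HR}. We have not found \eqref{eq:key_intro} in the literature, but its ingredients are familiar. Switching between two semigroups is Duhamel's principle, which was applied to this model at fixed $D$ by Nickl \cite{N24} and by Giordano and Wang \cite{GW25}. Ren and Wang \cite{RW} switch generators at an intermediate time to bound the relative entropy between diffusions on $\R^d$ in small time. Writing a score as a conditional expectation, and bounding Hellinger distances through it, is standard in the Malliavin calculus approach \cite{G01,C23}. The closest estimate we know is that of Ribordy \cite{R26}, who bounds the $\chi^2$-divergence between transition densities on $\R^d$ by a multiple of $\|h\|_2^2+D\|\nabla h\|_2^2$, with $h$ the difference of the diffusion coefficients, in order to prove minimax lower bounds. The gradient estimate we need is Hamilton's \cite{H93}, with the convex boundary treated as by Li and Yau \cite{LY86}; we include its proof. Finally, $k$th roots of likelihoods \cite{IH81} and truncated likelihood ratios \cite{WS95} are classical devices, and our handling of the Gaussian prior follows \cite{VZ08} and \cite[Chapter 2]{N23}.

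\section{Main results}

\subsection{Preliminary setup}\label{sec:setup}

We adopt the framework of \cite{HR}. Normalize $\mathrm{vol}(\O)=1$, fix $0<f_{\min}<1/2$, and fix a compact set $\mathcal K$ and an open set $\O_0$ with $\mathcal K\subset\O_0\subset\O$ and $\mathrm{dist}(\O_0,\partial\O)\ge\delta>0$. All diffusivities will belong to
$$\F=\big\{f\in\cC^4(\O): f\ge f_{\min},~f=1\text{ on }\O\setminus\O_0\big\}.$$
For a smoothness level $s>0$, the target rate is
$$\eps_N=N^{-\frac{s}{2s+d}},\qquad\text{so that}\qquad N\eps_N^2=\eps_N^{-d/s}=N^{\frac d{2s+d}}\to\infty.$$

\begin{assumption*}[Sampling regime]
The sampling interval is $D=N^{-a}$, where
\begin{equation}\label{eq:sampling}
\frac{s}{2s+d}\le a<\frac{2s-d}{2s+d}.
\end{equation}
\end{assumption*}

This is in force from now on. It implies $s>d$, $D\le\eps_N$, $ND\to\infty$ and $N\eps_N^4\to0$.

Write $\PP_f$ for the law of the stationary solution of \eqref{eq:sde}, and $P_{f,t}\phi(x)=\int_\O p_{f,t}(x,y)\phi(y)dy$ for its semigroup. The density $p_{f,t}$ is the fundamental solution of \eqref{eq:heat}, and we use only its classical qualitative properties. For each $f\in\F$, on $(0,\infty)\times\overline\O\times\overline\O$, it is strictly positive, symmetric in $(x,y)$, solves \eqref{eq:heat} in $(t,x)$, and has jointly continuous derivatives $\partial_t^m\partial_x^j p_{f,t}$ for $m\le1$, $|j|\le3$. Also, $P_{f,t}\phi\to\phi$ uniformly as $t\to0$ when $\phi$ is continuous on $\overline\O$. These properties come from the eigenfunction expansion, Schauder theory and the strong maximum principle; see \cite{I92} and \cite[Section 3]{N24}. No uniformity in $f$ is required here.

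By the Poincar\'e inequality, $\|P_{f,t}\phi\|_2\le e^{-\lambda_0t}\|\phi\|_2$ whenever $\int_\O\phi=0$, with $\lambda_0=\lambda_0(\O,f_{\min})>0$. Summing covariances, we get for real or complex $\phi\in L^2(\O)$ and $D\le1$,
\begin{equation}\label{eq:variance}
\var_f\Big(\frac1N\sum_{i=1}^N\phi(X_{(i-1)D})\Big)\le\frac{2\|\phi\|_2^2}{N}\sum_{j\ge0}e^{-\lambda_0jD}\le\frac{C\|\phi\|_2^2}{ND}.
\end{equation}

The density of $X^N$ under $\PP_f$ is $e^{\ell_N(f)}=\prod_{i=1}^Np_{f,D}(X_{(i-1)D},X_{iD})$. A prior $\Pi=\Pi_N$ on $\F$ therefore has posterior
$$\Pi(A\,|\,X^N)=\frac{\int_Ae^{\ell_N(f)-\ell_N(f_0)}d\Pi(f)}{\int_\F e^{\ell_N(f)-\ell_N(f_0)}d\Pi(f)}.$$

\textbf{Notation and function spaces.} We write $\|\cdot\|_k$ for the $L^k$-norm, $\cC^k=\cC^k(\O)$ for the functions with $k$ derivatives continuous up to the boundary, and $H^s$ for the $L^2$-Sobolev spaces. Constants $c,C>0$, including those hidden in $\lesssim$, may change between lines and never depend on $N$ or $D$. We use three standard facts, see \cite{ET96} and \cite[Chapter 4]{GN16}.
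\begin{itemize}
\item[(S1)] $H^s$ embeds continuously into $\cC^k$ if $s>k+d/2$.
\item[(S2)] $\|gh\|_{H^\beta(\R^d)}\le C_\beta\|g\|_{H^\beta(\R^d)}\|h\|_{H^\beta(\R^d)}$ if $\beta>d/2$.
\item[(S3)] If $s>d/2$ and $\cG$ is a bounded subset of $H^s(\O)$, then for $0<\eta\le1$, $\cG$ contains an $\eta$-net for $\|\cdot\|_\infty$ with at most $\exp(C_\cG\,\eta^{-d/s})$ elements.
\end{itemize}

\subsection{Gaussian process priors}

The prior is built from a Gaussian process $V$, whose law may depend on $N$.

\begin{condition}\label{cond:RKHS}
The process $V$ is a centred Gaussian random element of $\cC^0(\O)$ with paths in $\cC^4(\O)$. Its reproducing kernel Hilbert space (RKHS) $\HH_V$ satisfies $\|h\|_{H^s(\O)}\le C\|h\|_{\HH_V}$ for all $h\in\HH_V$.
\end{condition}

This is Condition 1 of \cite{HR}; as in the proofs there, the embedding constant is independent of $N$. Let $\chi\in\cC^\infty(\O)$ equal $1$ on $\mathcal K$ and vanish outside $\O_0$. The prior $\Pi$ is the law of
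\begin{equation}\label{eq:prior}
f=\Phi(\chi W),\qquad W=\frac{V}{N^{d/(4s+2d)}}=\frac V{\sqrt N\eps_N},\qquad\Phi(x)=f_{\min}+(1-f_{\min})e^x.
\end{equation}
Since $\Phi(0)=1$, we have $\Pi(\F)=1$.

\begin{thm}\label{thm:GP}
Let $s>3+d/2$, let $D=N^{-a}$ satisfy \eqref{eq:sampling}, and let $\Pi$ be the prior \eqref{eq:prior} with $V$ as in Condition \ref{cond:RKHS}. Let $f_0\in\F$ with $\inf f_0>f_{\min}$, and put $w_0=\Phi^{-1}(f_0)$. Assume that there are $v_{0,N}\in\HH_V$ with
\begin{equation}\label{eq:approx}
\|v_{0,N}\|_{\HH_V}=O(1),\qquad\qquad\|w_0-\chi v_{0,N}\|_\infty=O(\eps_N).
\end{equation}
Then for every sufficiently large constant $M$,
$$\E_{f_0}\Pi\big(f:\|f-f_0\|_2\ge MN^{-\frac s{2s+d}}\,\big|\,X^N\big)\to0\qquad\text{as }N\to\infty.$$
\end{thm}

This contains Theorem 2 of \cite{HR}. That theorem assumes $a\in(1/2,1)$ and
$$s>\max\Big(4+\frac d2,~\frac{2-ad}{2a-1},~\frac{d(1+a)}{2(1-a)}\Big).$$
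The left inequality in \eqref{eq:sampling} then holds because $a>1/2$, and the right one is a rearrangement of $s>\frac{d(1+a)}{2(1-a)}$. The truth in \cite{HR} is at least $\cC^4$, is bounded below by $2f_{\min}$ and equals $1$ outside $\mathcal K$, so it is admissible here. Lastly, \eqref{eq:approx} consists of hypothesis (i) and the case $k=0$ of hypothesis (iii) of that theorem. We do not need its hypothesis (ii), the cases $k=1,2,3$ of (iii), or the condition $s>\frac{2-ad}{2a-1}$.

For example, the Mat\'ern process of regularity $s-d/2>4$ satisfies Condition \ref{cond:RKHS} with $\HH_V=H^s(\O)$. One can then take $v_{0,N}=w_0$ whenever $w_0\in H^s(\O)$ is supported in $\mathcal K$.

\section{A general contraction theorem}\label{sec:general}

Theorem \ref{thm:GP} will be deduced from a result for arbitrary priors on $\F$. We first state its two ingredients. Fix $f_0\in\F$, and for $r>0$ consider the neighbourhood
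$$\cC_N(r)=\big\{f\in\F:\|f\|_{\cC^2}\le r,~\|f-f_0\|_4\le r\eps_N\big\}.$$

\begin{thm}[Evidence lower bound]\label{thm:evidence}
For every $r>0$ there is $C_0=C_0(f_0,r,\O,f_{\min})$ such that every probability measure $\nu$ on $\cC_N(r)$ satisfies
$$\PP_{f_0}\Big(\int e^{\ell_N(f)-\ell_N(f_0)}\nu(df)<\tfrac12e^{-C_0N\eps_N^2}\Big)\le C_0\Big(N\eps_N^4+\frac1{ND}+e^{-N\eps_N^2}\Big).$$
\end{thm}

The right side tends to zero by \eqref{eq:sampling}. The proof is in Section \ref{sec:evidence}.

The tests use squared increments, cut off so that the boundary is not seen from $\O_0$. Fix a smooth function $\psi$ with compact support in $\{v\in\R^d:|v|<\delta\}$, such that $0\le\psi(v)\le|v|^2$ everywhere and $\psi(v)=|v|^2$ near $0$. Define
$$Y_i=\frac{\psi(X_{iD}-X_{(i-1)D})}{2dD},\qquad S_f(g)=\sum_{i=1}^Ng(X_{(i-1)D})\big(Y_i-f(X_{(i-1)D})\big),$$
and let $|g|_N^2=\frac1N\sum_{i=1}^Ng(X_{(i-1)D})^2$.

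\begin{thm}[Exponential inequality]\label{thm:exp}
For every $R>0$ there are $\lambda,C>0$ with the following property. If $f\in\F$ satisfies $\|f\|_{\cC^3}\le R$, and $g$ is measurable, vanishes outside $\O_0$ and satisfies $\|g\|_\infty\le R$, then
$$\PP_f\Big(S_f(g)\ge\frac N8|g|_N^2+t\Big)\le\exp(-\lambda t+CND^2),\qquad t\in\R.$$
\end{thm}

The proof is in Section \ref{sec:exp}. We will be able to test against those $f$ for which $f-f_0$ is uniformly close to a Sobolev ball. Accordingly, set
\begin{align*}
\cG_R&=\big\{g\in H^s(\R^d):\|g\|_{H^s}\le R,~g=0\text{ outside }\O_0\big\},\\
\F_N(R)&=\big\{f\in\F:\|f\|_{\cC^3}\le R,~\|f-f_0-g\|_\infty\le R\eps_N\text{ for some }g\in\cG_R\big\}.
\end{align*}

\begin{thm}[General contraction theorem]\label{thm:general}
Assume \eqref{eq:sampling}, let $f_0\in\F$, and let $\Pi=\Pi_N$ be priors on $\F$ such that:
\begin{itemize}
\item[(i)] for every $K>0$ there is $R>0$ with $\Pi(\F_N(R)^c)\le e^{-KN\eps_N^2}$ for all large $N$;
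\item[(ii)] there are $r,C_1>0$ with $\Pi(\cC_N(r))\ge e^{-C_1N\eps_N^2}$ for all large $N$.
\end{itemize}
Then $\E_{f_0}\Pi(f:\|f-f_0\|_2\ge M\eps_N\,|\,X^N)\to0$ for every sufficiently large constant $M$.
\end{thm}

Theorems \ref{thm:general} and \ref{thm:GP} are proved in Section \ref{sec:contraction}.

\section{Discussion}

\subsection{The role of the assumptions}

The remainders in a small time expansion involve derivatives of $f-f_0$. This is why the neighbourhoods in \cite{HR} must shrink in each of $\cC^0,\dots,\cC^3$, and it is the source of the condition $s>\frac{2-ad}{2a-1}$. There is no remainder in \eqref{eq:key_intro}, so these requirements disappear. We also use no Gaussian bounds on $p_{f,D}$, which account for hypothesis (ii) in \cite{HR}. The restrictions \eqref{eq:sampling} come from the tests. The lower bound on $a$ makes the bias $O(D)$ of $Y_i$ at most of order $\eps_N$. The upper bound gives the particle time to explore $\O$ (Lemma \ref{lem:design}).

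\subsection{Scope of the method}

The proof of \eqref{eq:key_intro} uses that $\cL_f$ is in divergence form, so that $p_{f,t}$ is symmetric. It therefore does not cover the more general drifts allowed in the likelihood expansions of \cite{HR}. Nor do we revisit the least squares estimator or the minimax lower bound of that paper. None of these is needed for Theorem \ref{thm:GP}.

\section{Proof of Theorem \ref{thm:evidence}: the evidence lower bound}\label{sec:evidence}

The only input besides \eqref{eq:variance} is the precise form of \eqref{eq:key_intro}, which is proved in Section \ref{sec:heat}.

\begin{prop}\label{prop:root}
For $k\ge1$ and $r>0$ there is $C=C(k,r,d,f_{\min})$ such that, for all $f,g\in\F$ with $\|f\|_{\cC^2},\|g\|_{\cC^2}\le r$ and all $0<D\le1$,
$$\big\|p_{f,D}^{1/k}-p_{g,D}^{1/k}\big\|_{L^k(\O\times\O)}\le C\|f-g\|_k.$$
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:evidence}]
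Fix $f\in\cC_N(r)$ and write $p=p_{f_0,D}$, $q=p_{f,D}$ and $\varrho=|p^{1/4}-q^{1/4}|$. Proposition \ref{prop:root} gives $\|\varrho\|_4\lesssim\eps_N$. This constant and those below are uniform in $f$. Under $\PP_{f_0}$, each pair $X_i^D=(X_{(i-1)D},X_{iD})$ has density $p$ on $\O\times\O$.

\smallskip
\noindent\textit{Step 1: Large likelihood ratios do not occur.} Let $E=\{(x,y):p\le2q\}$. Outside $E$ we have $\varrho\ge(1-2^{-1/4})p^{1/4}$. Hence
\begin{equation}\label{eq:bad1}
\PP_{f_0}(X_i^D\notin E\text{ for some }i\le N)\le N\int_{E^c}p\lesssim N\|\varrho\|_4^4\lesssim N\eps_N^4.
\end{equation}

\noindent\textit{Step 2: The truncated $\chi^2$-divergence.} On $E$ we have $|p-q|\le4(2q)^{3/4}\varrho$. By the Cauchy--Schwarz inequality and $\int q(x,y)dy=1$,
$$\kappa(x):=\int_\O\frac{(p-q)^2}{q}\one_E\,dy\lesssim\int_\O q^{1/2}\varrho^2\,dy\le\Big(\int_\O\varrho^4\,dy\Big)^{1/2}.$$
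Thus $\|\kappa\|_1\le\|\kappa\|_2\le C_2\eps_N^2$ for some constant $C_2$. Chebyshev's inequality and \eqref{eq:variance} give
\begin{equation}\label{eq:bad2}
\PP_{f_0}\Big(\sum_{i=1}^N\kappa(X_{(i-1)D})>2C_2N\eps_N^2\Big)\lesssim\frac1{ND}.
\end{equation}

\noindent\textit{Step 3: A single likelihood ratio.} We have $p^2/q=(2p-q)+(p-q)^2/q$, and $2p-q>0$ outside $E$. So for every $x$,
$$\int_\O\frac pq\one_E\,p\,dy\le\int_\O(2p-q)\,dy+\kappa(x)=1+\kappa(x)\le e^{\kappa(x)}.$$
By successive conditioning,
$$\mathcal M_N=\prod_{i=1}^N\Big(\frac pq\one_E\Big)(X_i^D)\,e^{-\kappa(X_{(i-1)D})}$$
has expectation at most $1$, whence $\PP_{f_0}(\log\mathcal M_N>N\eps_N^2)\le e^{-N\eps_N^2}$. Outside this event and those in \eqref{eq:bad1} and \eqref{eq:bad2},
\begin{equation}\label{eq:single}
\ell_N(f_0)-\ell_N(f)=\log\mathcal M_N+\sum_{i=1}^N\kappa(X_{(i-1)D})\le(1+2C_2)N\eps_N^2.
\end{equation}
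So \eqref{eq:single} fails with probability at most $\eta_N=C(N\eps_N^4+(ND)^{-1}+e^{-N\eps_N^2})$.

\smallskip
\noindent\textit{Step 4: Integrating over $f$.} By Fubini's theorem, the set of $f$ for which \eqref{eq:single} fails has expected $\nu$-measure at most $\eta_N$. With probability at least $1-2\eta_N$ its measure is at most $1/2$, and the integral in the theorem is then at least $\frac12e^{-(1+2C_2)N\eps_N^2}$.
\end{proof}

\section{Heat kernel estimates in small time}\label{sec:heat}

\subsection{The logarithmic gradient of the heat kernel}

Step 1 below is the gradient estimate of Hamilton \cite{H93}, written for $\cL_f$. Bounds of this kind are also known as reverse logarithmic Sobolev inequalities \cite[Section 5.5]{BGL14}.

\begin{lem}\label{lem:gradient}
For $k\ge1$ and $r>0$ there is $C=C(k,r,d,f_{\min})$ such that, for all $f\in\F$ with $\|f\|_{\cC^2}\le r$, all $z\in\O$ and all $0<t\le1$,
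$$I_{f,t}(z):=\int_\O|\nabla_z\log p_{f,t}(z,y)|^k\,p_{f,t}(z,y)\,dy\le Ct^{-k/2}.$$
\end{lem}

\begin{proof}
\textit{Step 1.} We show that there is $c=c(r,d,f_{\min})>0$ such that, for every Borel set $A\subseteq\O$ of positive volume,
\begin{equation}\label{eq:hamilton}
c\,t\,|\nabla\log P_{f,t}\one_A|^2\le-\log P_{f,t}\one_A,\qquad0<t\le1.
\end{equation}
Fix $\tau>0$. On $[0,1]\times\overline\O$, set $v=-\log P_{f,t+\tau}\one_A\ge0$ and $\Gamma=f|\nabla v|^2$. Then $\partial_tv=\cL_fv-\Gamma$, and $\partial_nv=0$ on $\partial\O$. In terms of the operator $\cA=\partial_t-\cL_f+2f\nabla v\cdot\nabla$, the equation for $v$ and its derivative in $x_j$ read
$$\cA v=\Gamma,\qquad\qquad\cA(\partial_jv)=\partial_jf\,(\Delta v-|\nabla v|^2)+\nabla\partial_jf\cdot\nabla v.$$
Also $\cA f=2f\nabla f\cdot\nabla v-\cL_ff$. Apply the product rule $\cA(gh)=g\cA h+h\cA g-2f\nabla g\cdot\nabla h$ to $\Gamma=f\sum_j(\partial_jv)^2$. The two terms that are cubic in $\nabla v$ cancel, leaving
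\begin{align*}
\cA\Gamma={}&-2f^2|\nabla^2v|^2+2f(\nabla f\cdot\nabla v)\Delta v-4f\,\nabla^2v(\nabla f,\nabla v)\\
&+2f\,\nabla^2f(\nabla v,\nabla v)-|\nabla v|^2\cL_ff,
\end{align*}
where $|\nabla^2v|$ is the Hilbert--Schmidt norm of the Hessian. The second and third terms together are at most $Cf|\nabla^2v||\nabla v|\le2f^2|\nabla^2v|^2+C^2|\nabla v|^2$, and the last two are at most $C|\nabla v|^2$. Hence $\cA\Gamma\le K\Gamma$ for some $K=K(r,d,f_{\min})>0$. The function $F=t\Gamma-(K+1)v$ therefore satisfies
$$\cA F\le(1+tK)\Gamma-(K+1)\Gamma\le0,\qquad\qquad F(0,\cdot)\le0.$$
On $\partial\O$ the vector $\nabla v$ is tangent, so we may differentiate the identity $\nabla v\cdot n=0$ along it. Since $f=1$ near $\partial\O$, this gives
$$\partial_n\Gamma=2\nabla^2v(\nabla v,n)=-2\nabla v\cdot\partial_{\nabla v}n\ge0,$$
where the inequality expresses the convexity of $\O$. Thus $\partial_nF\ge0$ for the inward normal $n$, and the parabolic maximum principle \cite[Chapter 3]{PW84} yields $F\le0$. Letting $\tau\to0$ proves \eqref{eq:hamilton} with $c=f_{\min}/(K+1)$.

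\smallskip
\noindent\textit{Step 2.} Fix $z$, $t$, a unit vector $e$ and $b>0$, and take
$$A=\{y\in\O:\sqrt t\,e\cdot\nabla_z\log p_{f,t}(z,y)>b\}.$$
Differentiating under the integral gives $\sqrt t\,e\cdot\nabla P_{f,t}\one_A(z)\ge b\,P_{f,t}\one_A(z)$. By \eqref{eq:hamilton},
$$\int_Ap_{f,t}(z,y)\,dy=P_{f,t}\one_A(z)\le\exp(-cb^2),$$
and this is trivially true if $A$ is null. So under the probability measure $p_{f,t}(z,y)dy$, every coordinate of $\sqrt t\,\nabla_z\log p_{f,t}(z,y)$ has sub-Gaussian tails, uniformly in $z$, $t$ and $f$. Integrating the tails proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{prop:root}}

For $0<t<D$, define
$$\pi_t(x,y,z)=p_{f,t}(z,x)\,p_{g,D-t}(z,y),\qquad\qquad\rho_t(x,y)=\int_\O\pi_t(x,y,z)\,dz>0.$$
By symmetry of the kernels, $\rho_t(x,y)$ equals both $P_{f,t}[p_{g,D-t}(\cdot,y)](x)$ and $P_{g,D-t}[p_{f,t}(\cdot,x)](y)$. It therefore tends to $p_{g,D}(x,y)$ as $t\to0$, and to $p_{f,D}(x,y)$ as $t\to D$.

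We differentiate in $t$ and integrate by parts in $z$. The Neumann condition removes the boundary terms, so
\begin{align*}
\partial_t\rho_t(x,y)&=\int_\O\big[\cL_fp_{f,t}(z,x)\big]p_{g,D-t}(z,y)-p_{f,t}(z,x)\big[\cL_gp_{g,D-t}(z,y)\big]\,dz\\
&=\int_\O(g-f)(z)\,\nabla_zp_{f,t}(z,x)\cdot\nabla_zp_{g,D-t}(z,y)\,dz=\int_\O\xi_t\,\pi_t\,dz,
\end{align*}
where
$$\xi_t(x,y,z)=(g-f)(z)\,\nabla_z\log p_{f,t}(z,x)\cdot\nabla_z\log p_{g,D-t}(z,y).$$
By H\"older's inequality, $|\partial_t\rho_t|^k\le\rho_t^{k-1}\int|\xi_t|^k\pi_t\,dz$, and hence $|\partial_t(\rho_t^{1/k})|^k\le\int|\xi_t|^k\pi_t\,dz$. Now integrate over $x$ and $y$. Once the scalar product in $\xi_t$ is bounded by the product of the norms, these two integrals factorize for each $z$. Lemma \ref{lem:gradient} gives
$$\big\|\partial_t(\rho_t^{1/k})\big\|_k^k\le\int_\O|f-g|^k\,I_{f,t}\,I_{g,D-t}\,dz\lesssim\frac{\|f-g\|_k^k}{(t(D-t))^{k/2}}.$$
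By Minkowski's inequality,
$$\big\|p_{f,D}^{1/k}-p_{g,D}^{1/k}\big\|_k\le\int_0^D\big\|\partial_t(\rho_t^{1/k})\big\|_k\,dt\lesssim\|f-g\|_k\int_0^D\frac{dt}{\sqrt{t(D-t)}}.$$
The last integral equals $\pi$ for every $D$. \qed

\section{Proof of Theorem \ref{thm:exp}: an exponential inequality for squared increments}\label{sec:exp}

Fix $x\in\O_0$, write $\E_x$ for expectation under $\PP_f$ given $X_0=x$, and put $\zeta=Y_1-f(x)$. All constants are uniform in $x$ and $f$.

\smallskip
\noindent\textit{Step 1: The mean of $\zeta$.} If $\phi$ is $\cC^2$ with compact support in $\O$, then It\^o's formula has no reflection term, and $P_{f,t}\phi=\phi+\int_0^tP_{f,u}\cL_f\phi\,du$. Apply this to $\psi_x=\psi(\cdot-x)$ and then to $\cL_f\psi_x$. Since $\psi_x(x)=0$ and $\cL_f\psi_x(x)=2d\,f(x)$,
$$\E_x\psi(X_D-x)=2dDf(x)+\int_0^D\int_0^tP_{f,u}\cL_f^2\psi_x(x)\,du\,dt.$$
As $\|f\|_{\cC^3}\le R$, we have $\|\cL_f^2\psi_x\|_\infty\lesssim1$. Hence $|\E_x\zeta|\lesssim D$.

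\smallskip
\noindent\textit{Step 2: The moments of $\zeta$.} For an integer $k\ge1$, let $\phi_k(y)=|y-x|^{2k}$, and let $\phi_0=1$. Then
$$\cL_f\phi_k(y)=2k\big[(2k-2+d)f(y)+\nabla f(y)\cdot(y-x)\big]\phi_{k-1}(y)\le Ck^2\phi_{k-1}(y).$$
By convexity, $(y-x)\cdot n(y)\le0$ for $y\in\partial\O$, so the reflection term in It\^o's formula for $\phi_k$ is nonpositive. Thus $\E_x\phi_k(X_t)\le Ck^2\int_0^t\E_x\phi_{k-1}(X_u)du$, and by induction $\E_x\phi_k(X_t)\le k!\,(Ct)^k$. Since $0\le\psi(v)\le|v|^2$, it follows that $\E_x|\zeta|^k\le k!\,C^k$.

\smallskip
\noindent\textit{Step 3: Conclusion.} Expanding the exponential, we find $c,C_3>0$ such that
$$\E_xe^{\theta\zeta}\le1+C|\theta|D+\sum_{k\ge2}(C|\theta|)^k\le\exp(C_3\theta^2+C_3D^2),\qquad|\theta|\le c.$$
Take $\theta=\lambda g(x)$ with $\lambda=\min(c/R,1/(8C_3))$. Then
$$\E_x\exp\big(\lambda g(x)(Y_1-f(x))-\lambda g(x)^2/8\big)\le e^{C_3D^2}.$$
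This also holds for $x\notin\O_0$, where $g(x)=0$. By successive conditioning,
$$\E_f\exp\big(\lambda S_f(g)-\lambda N|g|_N^2/8\big)\le e^{C_3ND^2},$$
and Markov's inequality finishes the proof. \qed

\section{Proofs of the contraction results}\label{sec:contraction}

\subsection{Proof of Theorem \ref{thm:general}: general priors}

We first compare $|\cdot|_N$ with $\|\cdot\|_2$. This is needed only under $\PP_{f_0}$, and with no rate for the probability.

\begin{lem}\label{lem:design}
For every $R>0$ there are events $\cB_N$, determined by $X^N$, with $\PP_{f_0}(\cB_N)\to1$ and on which
$$|g|_N^2\ge\tfrac12\|g\|_2^2\qquad\text{for all }g\in\cG_R\text{ with }\|g\|_2\ge\eps_N.$$
\end{lem}

\begin{proof}
The right inequality in \eqref{eq:sampling} says that $(1-a)(2s+d)>2d$. We can therefore fix $\beta\in(d/2,s)$ with $4\beta<(1-a)(2s+d)$, that is, with $ND\,\eps_N^{4\beta/s}\to\infty$. Define
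$$m_N(\xi)=\frac1N\sum_{j=1}^Ne^{\mathrm i\xi\cdot X_{(j-1)D}}-\int_\O e^{\mathrm i\xi\cdot x}dx,\qquad\qquad T_N^2=\int_{\R^d}\frac{|m_N(\xi)|^2}{(1+|\xi|^2)^\beta}\,d\xi.$$
By \eqref{eq:variance} and $\beta>d/2$, we have $\E_{f_0}T_N^2\lesssim(ND)^{-1}$. Hence $T_N\eps_N^{-2\beta/s}\to0$ in probability.

Let $g$ be as in the statement. Fourier inversion and the Cauchy--Schwarz inequality, followed by (S2) and the interpolation inequality $\|g\|_{H^\beta}\lesssim\|g\|_2^{1-\beta/s}\|g\|_{H^s}^{\beta/s}$, give
$$\big||g|_N^2-\|g\|_2^2\big|\lesssim T_N\|g^2\|_{H^\beta}\lesssim T_N\|g\|_{H^\beta}^2\lesssim T_N\,\eps_N^{-2\beta/s}\,\|g\|_2^2.$$
Take $\cB_N=\{T_N\eps_N^{-2\beta/s}\le c\}$ with $c=c(R)>0$ small enough.
\end{proof}

\begin{lem}\label{lem:tests}
Let $R,K>0$, and let $\cB_N$ be as in Lemma \ref{lem:design}. There are tests $\Psi_N$ such that, for every sufficiently large constant $M$,
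$$\E_{f_0}\Psi_N\to0,\qquad\qquad\sup_{f\in\F_N(R):\,\|f-f_0\|_2\ge M\eps_N}\E_f\big[(1-\Psi_N)\one_{\cB_N}\big]\le e^{-KN\eps_N^2}.$$
\end{lem}

\begin{proof}
By (S3), $\cG_R$ contains an $\eps_N$-net $G_N$ for $\|\cdot\|_\infty$ with $\log|G_N|\lesssim\eps_N^{-d/s}=N\eps_N^2$. For a constant $L$, let $\Psi_N$ be the indicator of the event
$$\max_{g\in G_N}\Big(S_{f_0}(g)-\frac N8|g|_N^2\Big)\ge LN\eps_N^2.$$
By (S1), Theorem \ref{thm:exp} applies with a single pair $(\lambda,C)$ to all $g\in\cG_R$ and all $f\in\F_N(R)\cup\{f_0\}$. Since $D\le\eps_N$, a union bound gives $\E_{f_0}\Psi_N\le|G_N|e^{(C-\lambda L)N\eps_N^2}$. Fix $L$ so large that this tends to zero.

Now let $f\in\F_N(R)$ with $\|f-f_0\|_2\ge M\eps_N$, where $M\ge2(R+1)$. Choose $g\in G_N$ with $\|f-f_0-g\|_\infty\le(R+1)\eps_N$. Then $\|g\|_2\ge M\eps_N/2\ge\eps_N$, so $|g|_N^2\ge M^2\eps_N^2/8$ on $\cB_N$. Moreover, pointwise,
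$$g\,(f-f_0)\ge\tfrac12g^2-\tfrac12(f-f_0-g)^2\ge\tfrac12g^2-(R+1)^2\eps_N^2.$$
On $\cB_N\cap\{\Psi_N=0\}$ we therefore have
\begin{align*}
S_f(-g)&=\sum_{i=1}^N\big(g\,(f-f_0)\big)(X_{(i-1)D})-S_{f_0}(g)\\
&\ge\frac{3N}8|g|_N^2-\big(L+(R+1)^2\big)N\eps_N^2\ge\frac N8|g|_N^2+\Big(\frac{M^2}{32}-L-(R+1)^2\Big)N\eps_N^2.
\end{align*}
By Theorem \ref{thm:exp}, this has $\PP_f$-probability at most $e^{-KN\eps_N^2}$ once $M$ is large enough, independently of $f$ and $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
What remains is the usual argument of \cite[Chapter 8]{GV17}. Take $r,C_1$ from (ii) and $C_0$ from Theorem \ref{thm:evidence}, and put $K=C_0+C_1+1$. Then take $R$ from (i), and $\cB_N,\Psi_N,M$ from Lemma \ref{lem:tests}. Theorem \ref{thm:evidence}, with $\nu$ the prior conditioned on $\cC_N(r)$, shows that
$$\Omega_N=\Big\{\int_\F e^{\ell_N(f)-\ell_N(f_0)}d\Pi(f)\ge\tfrac12e^{-(K-1)N\eps_N^2}\Big\}$$
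has $\PP_{f_0}$-probability tending to one. Let $U_N=\{f:\|f-f_0\|_2\ge M\eps_N\}$. By Fubini's theorem,
\begin{align*}
\E_{f_0}\Pi(U_N\,|\,X^N)\le{}&\PP_{f_0}(\Omega_N^c)+\PP_{f_0}(\cB_N^c)+\E_{f_0}\Psi_N\\
&+2e^{(K-1)N\eps_N^2}\int_{U_N}\E_f\big[(1-\Psi_N)\one_{\cB_N}\big]d\Pi(f).
\end{align*}
The first three terms tend to zero. Splitting $U_N$ according to whether $f\in\F_N(R)$, we bound the integral by $2e^{-KN\eps_N^2}$. The last term is thus at most $4e^{-N\eps_N^2}\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:GP}: Gaussian priors}

We recall four standard facts. In the first three, $Z$ is a centred Gaussian element of a separable Banach space, $\HH_Z$ is its RKHS with closed unit ball $\HH_{Z,1}$, and $A$ is a closed, convex, symmetric set.
\begin{itemize}
\item[(G1)] For $h\in\HH_Z$, we have $\PP(Z\in A+h)\ge\exp(-\frac12\|h\|_{\HH_Z}^2)\,\PP(Z\in A)$ \cite[Corollary 2.6.18]{GN16}.
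\item[(G2)] For $t\ge0$, we have $\PP(Z\in A)\,\PP(Z\notin A+t\HH_{Z,1})\le e^{-t^2/8}$. Indeed, let $\gamma$ be standard normal and write the first factor as $\PP(\gamma\ge x)$. Borell's inequality \cite[Theorem 2.6.12]{GN16} bounds the second by $\PP(\gamma\ge t-x)$, and $\max(x,t-x)\ge t/2$.
\item[(G3)] If $Z'$ is another such element and $\HH_{Z',1}\subseteq\HH_{Z,1}$, then $\PP(Z'\in A)\ge\PP(Z\in A)$. This is Anderson's inequality \cite[Section 3.3]{B98}, since the inclusion says that the covariance of $Z$ dominates that of $Z'$.
\item[(G4)] For $s>3+d/2$, the Mat\'ern process $Z$ on $\O$ with spectral density $(1+|\xi|^2)^{-s}$ has paths in $\cC^3$, and its RKHS is $H^s(\O)$ with an equivalent norm. For $0<\eta\le1$ and $t>0$,
$$\PP(\|Z\|_\infty\le\eta)\ge\exp\big(-C\eta^{-\frac{2d}{2s-d}}\big),\qquad\qquad\PP(\|Z\|_{\cC^3}>t)\le Ce^{-ct^2}.$$
See \cite[Section 3.1 and Lemma 3]{VZ11} or \cite[Chapter 11]{GV17}; the last bound is Fernique's theorem.
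\end{itemize}
We regard $V$ and $W$ as Gaussian elements of the separable space $\cC^3(\O)$, which does not change their RKHS. Note that $\|h\|_{\HH_W}=\sqrt N\eps_N\|h\|_{\HH_V}$. Both hypotheses of Theorem \ref{thm:general} will come from the single set
$$A_N=\big\{u\in\cC^3(\O):\|u\|_\infty\le\eps_N,~\|u\|_{\cC^3}\le R_0\big\}.$$

\noindent\textit{Step 1: The mass of $A_N$.} By Condition \ref{cond:RKHS}, some fixed multiple $Z$ of the Mat\'ern process satisfies $\HH_{V,1}\subseteq\HH_{Z,1}$ for all $N$. We have $(\sqrt N\eps_N^2)^{-2d/(2s-d)}=N\eps_N^2$. So (G3) and (G4) give, for a large enough constant $R_0$ and all large $N$,
\begin{equation}\label{eq:mass}
\PP(W\in A_N)\ge\PP\big(\|Z\|_\infty\le\sqrt N\eps_N^2\big)-\PP\big(\|Z\|_{\cC^3}>R_0\sqrt N\eps_N\big)\ge e^{-C_4N\eps_N^2}.
\end{equation}

\noindent\textit{Step 2: Translates of $A_N$.} Let $T\ge\sup_N\|v_{0,N}\|_{\HH_V}$, and suppose that $W\in A_N+h$ with $\|h\|_{\HH_V}\le T$. Constants in this step may depend on $T$. By Condition \ref{cond:RKHS} and (S1), $h$ and $v_{0,N}$ are bounded in $H^s(\O)$ and in $\cC^3$. Hence $W$ and $f=\Phi(\chi W)$ are bounded in $\cC^3$. Extending $\chi h$ and $\chi v_{0,N}$ by zero to $\R^d$, put
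$$g=\Phi(\chi h)-\Phi(\chi v_{0,N})=(1-f_{\min})\sum_{k\ge1}\frac{(\chi h)^k-(\chi v_{0,N})^k}{k!}.$$
This function vanishes outside $\O_0$, and it is bounded in $H^s(\R^d)$ by (S2). As $\Phi$ is Lipschitz on bounded intervals, \eqref{eq:approx} gives
$$\|f-f_0-g\|_\infty\le\|\Phi(\chi W)-\Phi(\chi h)\|_\infty+\|\Phi(\chi v_{0,N})-\Phi(w_0)\|_\infty\lesssim\eps_N.$$
Thus $f\in\F_N(R)$ for some $R=R(T)$. In the case $h=v_{0,N}$ we have $g=0$, and so $f\in\cC_N(R)$.

\smallskip
\noindent\textit{Step 3: Conclusion.} By Step 2, (G2) and \eqref{eq:mass},
$$\Pi\big(\F_N(R(T))^c\big)\le\PP\big(W\notin A_N+T\sqrt N\eps_N\,\HH_{W,1}\big)\le e^{-(T^2/8-C_4)N\eps_N^2}.$$
Since $T$ can be arbitrarily large, this is hypothesis (i) of Theorem \ref{thm:general}. For any one admissible $T$, Step 2, (G1) and \eqref{eq:mass} give
$$\Pi\big(\cC_N(R(T))\big)\ge\PP(W\in A_N+v_{0,N})\ge e^{-(T^2/2+C_4)N\eps_N^2},$$
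which is hypothesis (ii). Theorem \ref{thm:GP} follows. \qed

\end{document}
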